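\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZN}{\mathbb{Z}/N\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hp}{\mathbin{\widehat{+}}}

\begin{document}

\title{Cliques in the multiplicative random model for the Paley graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mrazovi\'c modelled the Paley sum graph on $\ZN$ by replacing the quadratic character with a random sign function which is completely multiplicative up to $Q$. For $Q=c\log N\log\log N$ he showed that the clique number is $(2+o(1))\log N$ with high probability. We prove this for all $Q\leq(\log N)^{9/2-\epsilon}$, and we prove the lower bound for all $Q<N$. We also show that a clique of size $k\geq(2+\epsilon)\log N$ appears with probability $2^{-\Theta(k/\log k)}$ whenever $2k\leq Q\leq k^{3-\epsilon}$. It follows that, for $\log N\log\log N\leq Q\leq(\log N)^{3-\epsilon}$, the maximal order of the clique number along the primes is almost surely $\log N\log\log N$.
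\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

For a prime $N$, the \emph{Paley sum graph} joins two elements of $\ZN$ when their sum is a quadratic residue. Its clique number is expected to be $(\log N)^{1+o(1)}$ (logarithms are to base $2$ throughout), but the known upper bounds are powers of $N$. For the usual Paley graph, defined by differences, Hanson and Petridis \cite{hanson-petridis} obtained $\sqrt{N/2}+1$, and a recent preprint of Cochrane \cite{cochrane} gives $O(N^{2/5})$.

If the residues are replaced by a uniformly random set, the clique number is $(2+o(1))\log N$ with high probability. This is a theorem of Green and Morris \cite{green-morris}, which sharpened earlier work of Green \cite{green}; for sparser random sets see \cite{alon-pham,cdm,nenadov}. That model misses a feature of the quadratic residues. For infinitely many $N$ the least nonresidue, and with it the clique number, is $\gg\log N\log\log\log N$, as Graham and Ringrose \cite{graham-ringrose} showed. Under the generalized Riemann hypothesis, Montgomery \cite{montgomery} obtained $\gg\log N\log\log N$. To account for this, Mrazovi\'c \cite{mrazovic} proposed the following model.

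\begin{definition}
Let $1\leq Q<N$ be an integer. Choose independent uniform signs $f(p)$ for the primes $p\leq Q$ and $f(x)$ for the elements $x\in\ZN$ outside $[1,Q]$, and extend $f$ to $[1,Q]$ by complete multiplicativity. We call $f$ a \emph{$Q$-multiplicative random function}. In the graph $\Gamma_f$ on $\ZN$, distinct $x$ and $y$ are adjacent when $f(x+y)=1$.
\end{definition}

The main theorem of \cite{mrazovic} says that the clique number $\omega(\Gamma_f)$ is $(2+o(1))\log N$ with high probability when $Q=c\log N\log\log N$, for a constant $c<1/2$. Its proof needs all Fourier coefficients of $f$ on an interval of length about $Q$ to be smaller than $\log N$. By Parseval's identity, this is impossible once $Q$ is much larger than $(\log N)^2$. We are not aware of any later work on the clique number of this model. Our main result goes well beyond that square-root barrier.

\begin{theorem}\label{T:main}
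Let $\epsilon>0$. Uniformly for $1\leq Q<N$, with probability $1-o(1)$ we have
$$(2-\epsilon)\log N\leq\omega(\Gamma_f)\leq\max\{(2+\epsilon)\log N,\ Q^{2/9+\epsilon}\}.$$
In particular, if $Q\leq(\log N)^{9/2-\epsilon}$ then $\omega(\Gamma_f)=(2+o(1))\log N$ with high probability.
\end{theorem}

In a shorter range we replace the $o(1)$ in the probability of a large clique by a bound whose exponent has the correct order.

\begin{theorem}\label{T:tail}
For every $\epsilon>0$ there is $c>0$ such that the following holds for large $N$ and all integers $k\geq(2+\epsilon)\log N$.
\begin{enumerate}
\item If $Q\leq k^{3-\epsilon}$, then $\PP(\omega(\Gamma_f)\geq k)\leq 2^{-ck/\log k}$.
\item If $Q\leq(2-\epsilon)k$ and $Q<N/2$, then $\PP(\omega(\Gamma_f)\geq k)\leq 2^{-ck}$.
\end{enumerate}
\end{theorem}

For $Q\geq 2k$, part (1) is optimal apart from the value of $c$, because $\{1,\dots,k\}$ is a clique with probability at least $2^{-\pi(2k)}$.

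It was also shown in \cite{mrazovic} that, if the graphs are sampled independently for all primes, then almost surely $\omega(\Gamma_f)\geq Q/2$ infinitely often. There the order $\log N\log\log N$ is built into the choice of $Q$, and no matching upper bound was given. We show that the constant $1/2$ is exact, and that the same maximal order persists when $Q$ is much larger.

\begin{theorem}\label{T:limsup}
Let $\epsilon>0$, and let $Q=Q(N)$ satisfy $Q/\log N\to\infty$ and $Q\leq(\log N)^{3-\epsilon}$. Sample a graph $\Gamma_f^{(N)}$ for each prime $N$, independently. Then almost surely
$$\frac12\leq\limsup_{N\to\infty}\frac{\omega(\Gamma_f^{(N)})}{\min\{Q,\frac12\log N\log\log N\}}\leq C,$$
where $C$ depends only on $\epsilon$. If $Q\leq\frac12\log N\log\log N$ for all large $N$, the limit superior is almost surely $1/2$.
\end{theorem}

One would like to have $\omega(\Gamma_f)=(2+o(1))\log N$ for every $Q<N$. In that generality we prove only the lower bound, and we do not expect the exponents $9/2$ and $3$ to be optimal. The difficulty comes from sums with large square factors, which $f$ cannot detect. For example, when $Q=N-1$, any subset of $[1,N/2]$ whose pairwise sums are squares is a clique for every $f$. Bounding the size of such sets is a problem of Erd\H{o}s and Moser; see \cite{rss}.

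In Section~\ref{S:reduction} we reduce the upper bounds to a question about sumsets inside $[1,Q]$, and Section~\ref{S:squares} collects the tools for that question. The two halves of Theorem~\ref{T:main} are proved in Sections~\ref{S:upper} and \ref{S:lower}. The last two sections contain the proofs of Theorems~\ref{T:tail} and \ref{T:limsup}.

\section{Notation}\label{S:notation}

We write $X+Y$ for the sumset and $X\hp X$ for the set of sums of two distinct elements of $X$. The interval $[a,b]$ is a set of integers, or its image in $\ZN$. Elements of $\ZN$ outside $[1,Q]$ are called \emph{free}. The equation $f(E)=1$ means that $f$ is $1$ on all of $E$.

The letter $p$ always denotes a prime, and $\pi(x)$ counts the primes up to $x$. For a positive integer $n$, let $s(n)$ be the squarefree number for which $n/s(n)$ is a square. For $E\subset[1,Q]$, let $\rk E$ be the dimension of the span of $E$ in the $\mathbb{F}_2$-vector space $\QQ^\times/(\QQ^\times)^2$. Thus
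\begin{equation}\label{E:rank}
\PP(f(E)=1)=2^{-\rk E}.
\end{equation}
The symbols $O$, $o$, $\Theta$ and $\ll$ have their usual meanings. Implied constants may depend on fixed parameters such as $\epsilon$. We assume throughout that $\epsilon$ is small and $N$ is large.

\section{Reduction}\label{S:reduction}

In this section $k\geq(2+\epsilon)\log N$ is an integer and $Q\leq k^5$. We show that, outside an event of exponentially small probability, nearly all sums of a clique of size $k$ lie in $[1,Q]$. Only the values of $f$ at free elements will be used.

\begin{proposition}\label{P:reduction}
For every $\delta>0$ there is $c=c(\epsilon,\delta)>0$ such that the following holds with probability at least $1-2^{-ck}$. Every clique $A$ of size $k$ has a subset $A_1$, with $|A_1|\geq(1-\delta)k$, such that $a+A_1$ has at most $\delta k$ free elements for each $a\in A_1$.
\end{proposition}

We count sets by dimension, following Green \cite{green}, and we replace sets with few sums by small subsets, following Campos, Dahia and Marciano \cite{cdm}. The dimension has to be adapted so that it is controlled by the free sums alone. For $A\subset\ZN$, let $R(A)\subset\Z^A$ consist of the vectors
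$$e_a+e_b-e_{a'}-e_{b'}\quad(a+b=a'+b'),\qquad e_a+e_b\quad(a+b\in[1,Q]),$$
where the elements need not be distinct. Let $V$ be the quotient of $\QQ^A$ by the span of $R(A)$, let $D(A)=\dim V$, and let $\phi(a)$ be the image of $e_a$ in $V$. Then $a+b$ determines $\phi(a)+\phi(b)$, and $a+b$ is free whenever $\phi(a)+\phi(b)\neq0$.

We need the following known form of Freiman's lemma.

\begin{lemma}\label{L:translates}
Let $\gamma>0$, and let $W$ be a finite nonempty subset of a real vector space, of affine dimension $d$. There is $T\subset W$ with $|T|\ll_\gamma d+1$ and $|W+T|\geq(1-\gamma)(d+1)|W|/2$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.3]{cdm}, if $\gamma'>d^{-1/3}$ then some $T\subset W$ with $|T|\leq4(d+1)/\gamma'$ satisfies $|W+T|\geq(1-5\gamma')(d+1)|W|/2$. This settles the case $d>(5/\gamma)^3$. For smaller $d$ we use a theorem of Jing and Mudgal \cite[Theorem 1.2]{jing-mudgal}, which gives $T\subset W$ with $|T|\ll_d1$ and $|W+T|\geq(d+1)|W|-5(d+1)^3$. This suffices if $|W|\geq10(d+1)^2$. Otherwise take $T=W$ and use Freiman's lemma $|W+W|\geq(d+1)|W|-\binom{d+1}2$ (see \cite{tao-vu}).
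\end{proof}

\begin{lemma}\label{L:free}
Let $0<\gamma<1/3$, let $A\subset\ZN$ have at least two elements, and let $D=D(A)$. There is $T\subset A$ with $|T|\ll_\gamma D\log|A|$ such that $A+T$ has at least $(1-2\gamma)D|A|/2$ free elements.
\end{lemma}

\begin{proof}
We may assume that $D\geq1$. Put $U=\phi(A)$. We first show that for every nonempty $W\subset U$ there is $T_W\subset U$ with $|T_W|\ll_\gamma D$ and
\begin{equation}\label{E:TW}
|(W+T_W)\setminus\{0\}|\geq(1-\gamma)D|W|/2.
\end{equation}
Let $D'$ be the dimension of the linear span of $W$, and $d\geq D'-1$ its affine dimension. If $|W|\leq2$, then $T_W=W$ gives \eqref{E:TW} with $D'$ in place of $D$. If $|W|\geq3$, so does the set from Lemma~\ref{L:translates}. Indeed, removing $0$ matters only when $0\in W+W$, and then $d=D'$, which leaves a surplus of $(1-\gamma)|W|/2\geq1$. Now add to $T_W$ a further $D-D'$ elements of $U$ which are independent modulo the span of $W$. The new translates of $W$ lie in distinct nonzero cosets of that span, and \eqref{E:TW} follows.

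Let $U_j=\{u\in U\colon|\phi^{-1}(u)|\geq j\}$ for $j\geq1$. These sets are nested, and $\sum_j|U_j|=|A|$. We can therefore select $O_\gamma(\log|A|)$ of them so that each nonempty $U_j$ contains a selected set of size at least $(1-\gamma)|U_j|$. Let $T$ consist of one preimage of each element of $T_W$, for all selected $W$.

If a nonzero $v\in V$ lies in $U_j+\phi(T)$, there are $t\in T$ and $j$ elements $a\in A$ with $\phi(a)+\phi(t)=v$. They give $j$ distinct free sums, and different $v$ give different sums. The number of free elements of $A+T$ is thus at least
$$\sum_j|(U_j+\phi(T))\setminus\{0\}|\geq(1-\gamma)^2D|A|/2.\qedhere$$
\end{proof}

Call $B\subset\ZN$ \emph{$D$-determined} if the vectors $v\in\Z^B$ with $\|v\|_1\leq12$ and $\sum_bv_bb\in[-4Q,4Q]$ span a subspace of $\QQ^B$ of codimension at most $D$. Every set $A$ is $D(A)$-determined.

\begin{lemma}\label{L:count}
For $1\leq n\leq k$, there are at most $N^Dk^{O(n)}$ $D$-determined sets of size at most $n$.
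\end{lemma}

\begin{proof}
It is enough to count ordered sets of size exactly $n>D$. There are $k^{O(n)}$ ways to choose $n-D$ independent vectors $v$ together with the values of $\sum_bv_bb$. The resulting linear system has a nonzero minor $\Delta$ of order $n-D$, and $|\Delta|\leq12^n$ by Hadamard's inequality. Once the other $D$ unknowns are fixed, the system has at most $|\Delta|$ solutions modulo $N$, by the Smith normal form.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:reduction}]
Fix $\gamma>0$ so small that $(1-3\gamma)(2+\epsilon)>2$, and put $\theta=2/((1-3\gamma)(2+\epsilon))$. Let $m(B)$ be the number of free elements of $B\hp B$. Call a set $B$ of size at most $k$ a \emph{witness} if $m=m(B)$ satisfies $m\geq\delta k/2$ and $|B|\leq mk^{-0.05}$, and $B$ is $D$-determined for some $D$ with $(1-3\gamma)Dk/2\leq m$. The last condition gives $N^D\leq2^{\theta m}$. By Lemma~\ref{L:count}, there are at most $2^{(\theta+o(1))m}$ witnesses with a given $m$, and each is a clique with probability at most $2^{-m}$. Since $\theta<1$, with probability at least $1-2^{-ck}$ no witness is a clique. Assume this, and let $A$ be a clique of size $k$.

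Lemma~\ref{L:free} gives $m(A)+k\geq(1-2\gamma)D(A)k/2$. Hence $m(A)<k^{1.1}$, since otherwise $A$ would be a witness.

Consider the graph on $A$ whose edges are the pairs with a free sum, and colour each edge by its sum. Perform the following two operations for as long as possible. If a colour is present on at most $k^{0.3}$ edges, mark these edges and delete them. If a vertex lies on more than $k^{0.6}$ marked edges, delete it together with its remaining edges. At most $k^{1.4}$ edges are marked, so at most $2k^{0.8}$ vertices are deleted. Let $A_1$ and $F$ be the sets of remaining vertices and colours. For each $a\in A_1$, all but at most $k^{0.6}+1$ of the free elements of $a+A_1$ belong to $F$. If $|F|<\delta k/2$, we are done.

Suppose that $|F|\geq\delta k/2$. We will find a witness inside $A_1$. Let $D=D(A_1)$. By Lemma~\ref{L:free},
$$|F|\geq(1-2\gamma)D|A_1|/2-O(Dk^{0.6}\log k)\geq(1-3\gamma)Dk/2.$$
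Each colour in $F$ appears on more than $k^{0.3}$ disjoint edges. A random subset of $A_1$ of density $k^{-0.1}$ therefore misses a given colour with probability at most $\exp(-k^{0.1})$. So there is $B_0\subset A_1$ with $|B_0|\leq2k^{0.9}$ and $F\subset B_0\hp B_0$.

Next, let $B_1$ be a maximal subset of $A_1$ in which the sums of two distinct elements are free and pairwise different. Then $\binom{|B_1|}2<k^{1.1}$. Put $B=B_0\cup B_1$, so that $|B|\leq3k^{0.9}$ and $m(B)\geq|F|$. By maximality, each $a\in A_1\setminus B$ satisfies $a+b\in[1,Q]$ or $a+b=b'+b''$ for some $b,b',b''\in B_1$. Send $e_a$ to $-e_b$ in the first case and to $e_{b'}+e_{b''}-e_b$ in the second, and fix $e_a$ for $a\in B$. This defines a linear surjection $\QQ^{A_1}\to\QQ^B$. It takes each vector of $R(A_1)$ to a vector $v$ with $\|v\|_1\leq12$ and $\sum_bv_bb\in[-4Q,4Q]$. Thus $B$ is $D$-determined. So $B$ is both a witness and a clique, a contradiction.
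\end{proof}

We now pass to the integers. An \emph{$\ell$-pair} is a pair of sets of integers $X,Y\subset[0,Q]$ with
$$|X|=|Y|=\ell,\qquad X+Y\subset[1,Q],\qquad\max Y-\min Y\leq\tfrac14\min X.$$
It is \emph{positive} if $f(X+Y)=1$.

\begin{corollary}\label{C:pair}
Let $\ell=\lfloor k/13\rfloor$. There is $c=c(\epsilon)>0$ such that
$$\PP(\omega(\Gamma_f)\geq k)\leq2^{-ck}+\PP(\text{there is a positive $\ell$-pair}).$$
If $Q\leq(2-\epsilon)k$ and $Q<N/2$, the last term may be omitted.
\end{corollary}

\begin{proof}
Let $A_1$ be as in Proposition~\ref{P:reduction}, with $\delta=\epsilon/20$, and represent its elements in $[1,N]$. Let $I_1$ be the set of elements below $N/2$, and let $I_2$ be obtained by subtracting $N/2$ from the others. The sum of two distinct elements of $I_i$ is an integer in $[1,N-1]$ at which $f$ equals $1$. If both elements exceed $Q/2$, this sum is free. Hence at most $\delta k+1$ elements of each $I_i$ exceed $Q/2$, and we discard them. Now $|I_1|+|I_2|\geq(1-3\delta)k-2$, so one of the two sets has at least $2k/5\geq5\ell$ elements.

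Let $X$ consist of the $\ell$ largest elements of that set. Among the rest there is a set $Y$ of $\ell$ elements lying in an interval of length $\frac14\min X$. If these numbers are not integers, replace $X$ and $Y$ by $X+\frac12$ and $Y-\frac12$. We obtain a positive $\ell$-pair.

If $Q<N/2$, an element of $I_1$ and an element of $I_2$ come from vertices whose sum lies in $(N/2,N)$ and is therefore free. One of the two sets has more than $\delta k$ elements, so the other must be empty. It follows that $(1-3\delta)k-2\leq Q/2+1$, which is false when $Q\leq(2-\epsilon)k$.
\end{proof}

\section{Square classes}\label{S:squares}

In this section $\ell$ is large and $\ell\leq Q\leq\ell^{O(1)}$. (If $Q<\ell$, there are no $\ell$-pairs.) We write $L=\log\ell$ and $\lambda=\log(Q+1)$, so that $\lambda=\Theta(L)$. Our first observation is that a sumset on which $f$ equals $1$ has small rank.

\begin{lemma}\label{L:rank}
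Let $u\geq0$. With probability at least $1-2^{3-u}$, all $X',Y'\subset[0,Q]$ with $X'+Y'\subset[1,Q]$ and $f(X'+Y')=1$ satisfy
\begin{equation}\label{E:lowrank}
\rk(X'+Y')\leq\lambda(|X'|+|Y'|)+u.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:rank}, the probability of failure is at most
$$2^{-u}\sum_{X',Y'\subset[0,Q]}2^{-\lambda(|X'|+|Y'|)}=2^{-u}\left(1+\frac1{Q+1}\right)^{2(Q+1)}\leq2^{3-u}.\qedhere$$
\end{proof}

The next two lemmas show that sums seldom have the same squarefree part.

\begin{lemma}\label{L:pell}
Let $y,y'\in[0,Q]$ be distinct and let $d$ be squarefree. There are at most $Q^{o(1)}$ integers $x\in[0,Q]$ with $x+y,x+y'\geq1$ and $s((x+y)(x+y'))=d$, uniformly in $y$, $y'$ and $d$.
\end{lemma}

\begin{proof}
The argument is classical. With $h=y-y'$ and $v=2x+y+y'$, we have $v^2-dw^2=h^2$ for some positive integer $w$. If $d=1$, apply the divisor bound. If $d>1$, then $v+w\sqrt d$ generates one of the $Q^{o(1)}$ ideals dividing $h^2$ in the ring of integers of $\QQ(\sqrt d)$. This generator lies between $1$ and $8Q$. Every unit greater than $1$ is at least $(1+\sqrt5)/2$, so each ideal has $O(\log Q)$ such generators.
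\end{proof}

\begin{lemma}\label{L:classes}
Let $X,Y\subset[0,Q]$ be nonempty, and let $\Sigma$ be a set of squarefree numbers. Suppose that at least $\alpha|X||Y|$ pairs $(x,y)\in X\times Y$ have $x+y\geq1$ and $s(x+y)\in\Sigma$. Then
$$\alpha^2\min\{|X|,|Y|\}\leq|\Sigma|\,Q^{o(1)}.$$
\end{lemma}

\begin{proof}
Count the triples $(x,y,y')\in X\times Y\times Y$ with $s(x+y)=s(x+y')\in\Sigma$. By the Cauchy--Schwarz inequality there are at least $\alpha^2|X||Y|^2/|\Sigma|$ of them. By Lemma~\ref{L:pell} with $d=1$, there are at most $|X||Y|+|Y|^2Q^{o(1)}$.
\end{proof}

Finally, we compare the divisors of sums with those of differences. This is the idea of Gallagher's larger sieve \cite{gallagher}. For its use in the study of prime factors of sums, see Ruzsa \cite{ruzsa}, and compare the recent work on the Erd\H{o}s--Tur\'an problem reported in \cite{adamczewski-bloom}.

Fix an $\ell$-pair $(X,Y)$. Let $(x,x')$ and $(y,y')$ be independent uniformly random pairs of distinct elements of $X$ and of $Y$, and put
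$$\sigma(d)=\PP(d\mid x+y),\qquad\kappa(d)=\tfrac12\PP(d\mid x-x')+\tfrac12\PP(d\mid y-y').$$
Summing over all primes $p$ and all $j\geq1$, we have
\begin{equation}\label{E:sieve}
\sum_{p,j}\kappa(p^j)\log p=\tfrac12\EE\log(|x-x'||y-y'|)\leq\log Q.
\end{equation}
The same sum with $\sigma$ in place of $\kappa$ equals $\EE\log(x+y)$. The definition of an $\ell$-pair gives $|x-x'||y-y'|\leq\frac14xx'\leq\frac14(x+y)(x'+y')$, and therefore
\begin{equation}\label{E:energy}
\sum_{p,j}\bigl(\sigma(p^j)-\kappa(p^j)\bigr)\log p\geq1.
\end{equation}

\begin{lemma}\label{L:collisions}
Let $M(d)$ be the size of a largest matching between $X$ and $Y$ all of whose pairs satisfy $d\mid x+y$. Then
$$\sigma(d)-\kappa(d)\leq\frac{M(d)}{\ell^2}\leq\frac1\ell\qquad\text{and}\qquad\sigma(d)+\kappa(d)\geq\frac2d-\frac1\ell.$$
\end{lemma}

\begin{proof}
Let $a_r$ and $b_r$ be the numbers of elements of $X$ and of $-Y$ congruent to $r$ modulo $d$. Then $\sigma(d)=\ell^{-2}\sum_ra_rb_r$, $M(d)=\sum_r\min\{a_r,b_r\}$, and
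\begin{equation}\label{E:kappa}
\kappa(d)\geq\frac1{2\ell^2}\sum_r(a_r^2-a_r+b_r^2-b_r)=\frac1{2\ell^2}\sum_r(a_r^2+b_r^2)-\frac1\ell.
\end{equation}
The first claim follows from $a_r+b_r-(a_r-b_r)^2\leq2\min\{a_r,b_r\}$. The second follows from $\sum_r(a_r+b_r)^2\geq4\ell^2/d$.
\end{proof}

\section{Proof of the upper bound}\label{S:upper}

We keep the notation of Section~\ref{S:squares} and assume that $Q\leq\ell^{9/2-\epsilon}$. Our goal is to show that with high probability there is no positive $\ell$-pair. There are three steps. We first use the bound on the rank to place many of the numbers $s(x+y)$ in a fixed set of size less than $\ell^2$. We then deduce that a positive proportion of $X$ or of $Y$ lies in one of polynomially many fixed sets, again of size less than $\ell^2$. On these sets we prove square-root cancellation for the correlations of $f$, and this gives a contradiction.

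Let $J=\lceil(\frac12-\frac\epsilon8)L/\log L\rceil$, and let $\Sigma$ be the set of squarefree numbers up to $\ell^{5/2-\epsilon/2}$ with at least $J$ prime factors. Since $J!=\ell^{1/2-\epsilon/8+o(1)}$, we have
\begin{equation}\label{E:Sigma}
|\Sigma|\leq\frac{\ell^{5/2-\epsilon/2}}{J!}\Bigl(\sum_{p\leq\ell^3}\frac1p\Bigr)^J\leq\ell^{2-\eta},\qquad\text{where }\eta=\epsilon/4.
\end{equation}
Put $H=\{n\in[1,Q]\colon s(n)\in\Sigma\}$ and $\alpha=\epsilon/6$. Note that $H$ does not depend on $f$.

\begin{proposition}\label{P:structure}
Let $(X,Y)$ be an $\ell$-pair such that \eqref{E:lowrank} holds, with $u=L$, for all $X'\subset X$ and $Y'\subset Y$. Then $x+y\in H$ for at least $\alpha\ell^2$ pairs $(x,y)\in X\times Y$.
\end{proposition}

\begin{proof}
Let $n=\lceil L\log L\rceil$ and $S=\{p\colon\kappa(p)\geq1/(100n^2)\}$. All primes in $S$ are at most $Q$, and \eqref{E:sieve} gives
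$$|S|\leq100n^2\log Q=L^{3+o(1)}.$$
Let $\xi$ be the proportion of pairs for which $s(x+y)$ has a prime factor outside $S$. We begin by showing that $\xi=o(1)$.

Let $p\notin S$. By \eqref{E:kappa} with $d=p$, we have $\sum_r(a_r^2+b_r^2)\leq\ell^2/(25n^2)$. So each residue class modulo $p$ contains at most $\ell/(5n)$ elements of $X$ or of $Y$, and $\sigma(p)\leq1/(50n^2)$. Choose $x_1,\dots,x_n\in X$ and $y_1,\dots,y_n\in Y$ independently and uniformly. Condition on $x_i$ and $y_j$, and suppose that some $p\notin S$ divides $s(x_i+y_j)$. The probability that $p$ divides any of the other $n^2-1$ sums is at most $2/5+1/50<1/2$. The sums which have a prime of their own in this way are independent modulo squares. Hence the expected rank of the $n^2$ sums is at least $\xi n^2/2$. By \eqref{E:lowrank} it is at most $2\lambda n+L$, and so $\xi\ll L/n=o(1)$.

Next we show that $s(x+y)$ is often small. A prime outside $S$ which divides $x+y$ will usually divide it twice, and this doubles its weight in the larger sieve. (An observation of this kind is used for sums of two squares in \cite{elsholtz-stadlmann}.) Let $\rho(p)=\PP(p\mid s(x+y))$, so that
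$$\sigma(p)-\sigma(p^2)\leq\rho(p)\leq\sigma(p).$$
Lemma~\ref{L:collisions} gives the two bounds
$$\kappa(p)\geq\rho(p)-\frac1\ell,\qquad\kappa(p)+\kappa(p^2)\geq\frac2p-\rho(p)-\frac2\ell.$$
In \eqref{E:sieve}, use the first bound for $p\in S$ and the second for the primes $p\leq\ell$ outside $S$. We get
$$\log Q\geq\sum_{p\in S}\rho(p)\log p+2\sum_{p\leq\ell,\ p\notin S}\frac{\log p}p-\sum_{p\notin S}\rho(p)\log p-O(1).$$
The middle sum is $L-O(\log L)$, by Mertens' estimate and the bound on $|S|$. The last sum is at most $\xi\log Q=o(L)$. Therefore
$$\EE\log s(x+y)=\sum_p\rho(p)\log p\leq\log Q-2L+o(L)\leq\bigl(\tfrac52-\epsilon+o(1)\bigr)L.$$
By Markov's inequality, $s(x+y)\leq\ell^{5/2-\epsilon/2}$ for a proportion at least $\epsilon/5-o(1)$ of the pairs.

Finally, the number of products of at most $J$ distinct primes from $S$ is at most
$$(eL^{3+o(1)}/J)^J=L^{(2+o(1))J}=\ell^{1-\epsilon/4+o(1)}.$$
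By Lemma~\ref{L:classes}, $s(x+y)$ is such a product for only $o(\ell^2)$ pairs. As $\xi=o(1)$, all but $o(\ell^2)$ of the pairs have at least $J$ primes dividing $s(x+y)$, and the proposition follows.
\end{proof}

The second step is an iterated form of dependent random choice (see \cite{fox-sudakov}).

\begin{proposition}\label{P:containers}
There are a constant $c=c(\epsilon)>0$ and a family $\mathcal W$ of $\ell^{O(1)}$ subsets of $[0,Q]$, each of size at most $\ell^{2-\eta/2}$, with the following property. Suppose that $X,Y\subset[0,Q]$ have size $\ell$ and that $x+y\in H$ for at least $\alpha\ell^2$ pairs. Then, after possibly interchanging $X$ and $Y$, some $W\in\mathcal W$ contains at least $c\ell$ elements $x\in X$ with $|(x+Y)\cap H|\geq\alpha\ell/2$.
\end{proposition}

\begin{proof}
Let $\beta=\ell^{-\eta/8}$ and $t=\lceil50/\eta\rceil$, so that $\beta^t(Q+1)<1$. For $T\subset[0,Q]$ with $|T|\leq t$, put
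$$U_T=\{x\in[0,Q]\colon x+T\subset H\},\qquad U_T^*=\{y\in[0,Q]\colon|(U_T+y)\cap H|\geq\beta|U_T|\}.$$
By Lemma~\ref{L:classes} and \eqref{E:Sigma}, the smaller of these two sets has size at most $\beta^{-2}|\Sigma|Q^{o(1)}\leq\ell^{2-\eta/2}$. Let $\mathcal W$ consist of these smaller sets, one for each $T$.

Join $x\in X$ to $y\in Y$ when $x+y\in H$. Deleting vertices of low degree one at a time, we reach nonempty sets $X_0\subset X$ and $Y_0\subset Y$ which span a graph of minimum degree at least $\alpha\ell/2$. Start with $T=\emptyset$. Given $T$, let $X_T=X_0\cap U_T$, and let $Y_T$ be the set of $y\in Y_0$ with at least $\frac\alpha4|X_T|$ neighbours in $X_T$. Counting the edges leaving $X_T$ shows that $|Y_T|\geq\alpha\ell/4$.

If there is some $y\in Y_T\setminus U_T^*$, add it to $T$ and repeat. Each such step multiplies $|U_T|$ by less than $\beta$, and multiplies $|X_T|$ by at least $\alpha/4$. Since $X_T\subset U_T$ stays nonempty, the process stops in fewer than $t$ steps. At that point $X_T\subset U_T$ and $Y_T\subset U_T^*$. Both $X_T$ and $Y_T$ have size $\gg\ell$ and consist of vertices of degree at least $\alpha\ell/2$, and one of $U_T$ and $U_T^*$ belongs to $\mathcal W$.
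\end{proof}

For the third step, let $g\colon\Z\to\{-1,0,1\}$ be equal to $f$ on $H$ and to $0$ elsewhere. We use Bonami's inequality \cite{bonami}: if $Z$ is a multilinear polynomial of degree at most $r$ in independent uniform signs, then $\|Z\|_q\leq(q-1)^{r/2}\|Z\|_2$ for all $q\geq2$.

\begin{proposition}\label{P:correlations}
With probability $1-o(1)$, all $W\in\mathcal W$ and all distinct $y,y'\in[0,Q]$ satisfy
$$\Bigl|\sum_{x\in W}g(x+y)g(x+y')\Bigr|\leq\ell^{1-\eta/8}.$$
\end{proposition}

\begin{proof}
Fix $W$, $y$ and $y'$. The sum can be written as
$$Z=\sum_dc_d\prod_{p\mid d}f(p),$$
where $d\leq Q^2$ is squarefree and $c_d$ counts the $x\in W$ with $x+y,x+y'\in H$ and $s((x+y)(x+y'))=d$. We have $\sum_dc_d\leq|W|$, and $c_d\leq Q^{o(1)}$ by Lemma~\ref{L:pell}. Hence
$$\|Z\|_2=\Bigl(\sum_dc_d^2\Bigr)^{1/2}\leq\ell^{1-\eta/4+o(1)}.$$
Each $d$ has $O(L/\log L)$ prime factors, so Bonami's inequality gives the same bound for $\|Z\|_q$, for every fixed $q$. By Markov's inequality,
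$$\PP(|Z|>\ell^{1-\eta/8})\leq\ell^{-q\eta/8+o(1)}.$$
There are only $\ell^{O(1)}$ choices of $(W,y,y')$, so it remains to take $q$ large enough.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T:main}]
Let $k=\lceil\max\{(2+\epsilon)\log N,Q^{2/9+\epsilon}\}\rceil$ and $\ell=\lfloor k/13\rfloor$. Then $Q\leq\ell^{9/2-\epsilon}$. By Corollary~\ref{C:pair}, it is enough to show that with high probability there is no positive $\ell$-pair.

With probability $1-o(1)$, the conclusions of Lemma~\ref{L:rank} (with $u=L$) and of Proposition~\ref{P:correlations} both hold. Suppose that they do, and that $(X,Y)$ is a positive $\ell$-pair. Apply Propositions~\ref{P:structure} and \ref{P:containers}, interchanging $X$ and $Y$ if necessary. As $f(X+Y)=1$, we obtain $W\in\mathcal W$ containing at least $c\ell$ elements $x$ with $\sum_{y\in Y}g(x+y)\geq\alpha\ell/2$. Expanding the square gives
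$$\frac{c\alpha^2}4\ell^3\leq\sum_{x\in W}\Bigl(\sum_{y\in Y}g(x+y)\Bigr)^2\leq\ell|W|+\ell^2\cdot\ell^{1-\eta/8}=o(\ell^3),$$
which is a contradiction.
\end{proof}

\section{Proof of the lower bound}\label{S:lower}

Now $Q<N$ is arbitrary and $k=\lceil(2-\epsilon)\log N\rceil$. As in \cite{mrazovic}, we use the second moment method and control overlaps by spanning forests. The cliques found there have only free sums. Since there may be almost no free elements, we obtain independence from large prime factors instead.

Let $I=[1,(N-1)/2]$, $t=\lceil\sqrt{\log N}\rceil$ and $z=k^5$. The \emph{sums} of $a=(a_1,\dots,a_k)\in I^k$ are the integers $a_i+a_j$ with $i<j$. They all lie in $[2,N-1]$. Call $a$ \emph{good} if
\begin{enumerate}
\item each sum exceeds $z^t$ and has at most $t$ prime factors, counted with multiplicity;
\item the product of the sums is not divisible by $p^2$ for any $p>z$.
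\end{enumerate}

\begin{lemma}\label{L:good}
A uniformly random $a\in I^k$ is good with probability $1-o(1)$.
\end{lemma}

\begin{proof}
A given sum takes any one value with probability at most $3/N$, and $z^t=N^{o(1)}$. If $\nu(n)$ is the number of prime factors of $n$ with multiplicity, then
$$\sum_{n\leq N}(3/2)^{\nu(n)}\leq N\prod_{p\leq N}\Bigl(1-\frac3{2p}\Bigr)^{-1}\ll N(\log N)^{3/2}.$$
So (1) fails with probability $\ll k^2z^t/N+k^2(\log N)^{3/2}(2/3)^t=o(1)$.

Given all coordinates except $a_i$, a positive integer $d$ divides $a_i+a_j$ with probability at most $4/d$. So the probability that $p^2$ divides a given sum, or that $p$ divides two given sums, is $O(p^{-2})$. Hence (2) fails with probability $O(k^4/z)=o(1)$.
\end{proof}

Let $\mathcal E_a$ be the event that $f$ equals $1$ at all sums of $a$. If $a$ is good, each sum $n$ has a prime factor $p>z$ which divides it exactly once and divides no other sum. In particular, the sums are distinct, and so are the $a_i$. Attach to $n$ the random sign $f(p)$ if $n\leq Q$, and the random sign $f(n)$ otherwise. Changing this sign changes $f$ at $n$ and at no other sum. Thus $\PP(\mathcal E_a)=2^{-\binom k2}$.

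For good $a$, let $E_a$ be the set of products of at most $t$ primes, each of which is at most $z$ or divides a sum of $a$. Then
$$|E_a|\leq(z+k^2t+1)^t=N^{o(1)}.$$
For $b\in I^k$, let $G_{a,b}$ be the graph on $\{1,\dots,k\}$ in which $ij$ is an edge when $b_i+b_j\in E_a$, and let $e(a,b)$ be its number of edges. If $b$ is good, each of its sums outside $E_a$ has a prime factor $p>z$ which divides no sum of $a$. Changing signs as before, we get
\begin{equation}\label{E:joint}
\PP(\mathcal E_a\cap\mathcal E_b)\leq2^{-2\binom k2+e(a,b)}.
\end{equation}

If a maximal forest in $G_{a,b}$ has $r$ edges, then $e(a,b)\leq rk/2$, because a component with $v$ vertices has at most $(v-1)k/2$ edges. For uniformly random $b$, a fixed forest with $r$ edges lies in $G_{a,b}$ with probability at most $(3|E_a|/N)^r$. To see this, reveal the coordinates of each tree outwards from a root. Since $2^{k/2}\leq2N^{1-\epsilon/2}$, we have, uniformly in good $a$,
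\begin{equation}\label{E:overlap}
\EE_b\,2^{e(a,b)}\leq\sum_{r\geq0}\Bigl(\frac{3k^22^{k/2}|E_a|}N\Bigr)^r=1+o(1).
\end{equation}

Let $R$ be the proportion of $a\in I^k$ which are good and for which $\mathcal E_a$ occurs. Lemma~\ref{L:good} gives $\EE R=(1-o(1))2^{-\binom k2}$, while \eqref{E:joint} and \eqref{E:overlap} give $\EE R^2\leq(1+o(1))2^{-2\binom k2}$. Therefore
$$\PP(\omega(\Gamma_f)\geq k)\geq\PP(R>0)\geq\frac{(\EE R)^2}{\EE R^2}=1-o(1).$$
This completes the proof of Theorem~\ref{T:main}.

\section{Proof of Theorem~\ref{T:tail}}\label{S:tail}

The exceptional events in Section~\ref{S:upper} are too likely for our present purpose. Instead, we show deterministically that every $\ell$-pair contains small sets whose sumset has large rank, unless many of its sums have a large square factor. The notation is that of Section~\ref{S:squares}.

\begin{proposition}[Dichotomy]\label{P:dichotomy}
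Let $C\geq1$ and $0<\eta<1/2$ be fixed, and let $Q\leq\ell^C$. There is $c=c(C)>0$ such that, for large $\ell$, every $\ell$-pair $(X,Y)$ has at least one of the following properties.
\begin{enumerate}
\item For at least $\ell^2/(8\log Q)$ pairs $(x,y)$, we have $p^2\mid x+y$ for some $p>\ell^{1-\eta}$.
\item There are $X'\subset X$ and $Y'\subset Y$ with $\rk(X'+Y')>\lambda(|X'|+|Y'|)+c\ell/L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that (1) fails, and put $z=\ell^{1-\eta}$. Then
$$\sum_{p>z}\sum_{j\geq2}\sigma(p^j)\log p\leq\frac18.$$
Let $M'(p)$ be the size of a largest matching between $X$ and $Y$ in which $p$ divides every sum exactly once. Clearly $M(p)\leq M'(p)+\ell^2\sigma(p^2)$.

We now estimate the terms of \eqref{E:energy}. Only prime powers $p^j\leq Q$ can contribute positively. By Lemma~\ref{L:collisions}, the primes $p\leq z$ contribute at most $z(\log Q)/\ell=o(1)$. For $p>z$, we use that lemma when $j=1$ and discard $\kappa(p^j)$ when $j\geq2$. This gives
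$$1\leq o(1)+\frac14+\frac{\log Q}{\ell^2}\sum_{p>z}M'(p),\qquad\text{so}\qquad\sum_{p>z}M'(p)\geq\frac{\ell^2}{2\log Q}.$$

Form $X'$ and $Y'$ by keeping each element of $X$ and of $Y$ independently with probability $\ell^{-1/2}$. Since $M'(p)\leq\ell$, a prime $p>z$ divides $s(n)$ for some $n\in X'+Y'$ with probability at least
$$1-(1-1/\ell)^{M'(p)}\geq\frac{M'(p)}{2\ell}.$$
The expected number of such primes is therefore at least $\ell/(4\log Q)$. Choose from $X'+Y'$ a basis of its span modulo squares. Each such prime divides an element of the basis, and each element has at most $2C$ prime factors greater than $z$. Consequently
$$\EE\bigl(\rk(X'+Y')-\lambda(|X'|+|Y'|)\bigr)\geq\frac\ell{8C\log Q}-2\lambda\sqrt\ell\gg\frac\ell L,$$
and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tail}]
Part (2) is contained in Corollary~\ref{C:pair}. For part (1), let $\ell=\lfloor k/13\rfloor$, so that $Q\leq\ell^{3-\epsilon/2}$. Apply Proposition~\ref{P:dichotomy} with $C=3$ and $\eta=\epsilon/8$. Every pair counted in its first alternative has
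$$s(x+y)\leq Q\ell^{-2+2\eta}\leq\ell^{1-\epsilon/4}.$$
If that alternative held, Lemma~\ref{L:classes} would give $\ell/(8\log Q)^2\leq\ell^{1-\epsilon/4+o(1)}$, which is false. So every $\ell$-pair satisfies the second alternative. By Lemma~\ref{L:rank} with $u=c\ell/L$, a positive $\ell$-pair exists with probability at most $2^{3-c\ell/L}$. Corollary~\ref{C:pair} now gives the result.
\end{proof}

\section{Proof of Theorem~\ref{T:limsup}}\label{S:limsup}

Let $K=\min\{Q,\frac12\log N\log\log N\}$. The prime number theorem gives $\pi(K)\leq\log N$ for large $N$. With probability $2^{-\pi(K)}\geq1/N$, the function $f$ equals $1$ on $[1,K]$, and then $[1,K/2]$ is a clique. These events are independent, and the sum of $1/N$ over the primes diverges. By the second Borel--Cantelli lemma, the limit superior is almost surely at least $1/2$.

For the upper bounds, fix $\delta>0$. Since $Q/\log N\to\infty$, part (2) of Theorem~\ref{T:tail} shows that for large $N$
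$$\PP\bigl(\omega(\Gamma_f^{(N)})\geq(\tfrac12+\delta)Q\bigr)\leq N^{-2}.$$
If $C'$ is large enough in terms of $\epsilon$, part (1) shows that for large $N$
$$\PP\bigl(\omega(\Gamma_f^{(N)})\geq C'\log N\log\log N\bigr)\leq N^{-2}.$$
By the first Borel--Cantelli lemma, almost surely
$$\omega(\Gamma_f^{(N)})\leq\min\{(\tfrac12+\delta)Q,\ C'\log N\log\log N\}$$
for all but finitely many $N$. Letting $\delta$ tend to $0$ along a sequence proves both assertions.\qed

\end{document}
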